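\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Hyp}{Hypothesis}
\newtheorem{Not}{Notation}
\theoremstyle{remark}
\newtheorem{Example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ee}{\varepsilon}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\GN}{\mathrm{GN}}
\newcommand{\Fuj}{\mathrm{Fuj}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\jap}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title[Measurable effective damping]{Semi-linear wave equations\\ with measurable effective damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small data solutions to
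\[ u_{tt}-\Delta u+b(t,x)u_t=|u|^p \]
in every space dimension $n\ge1$. The effective damping $b$ is only measurable and comparable to $\jap{x}^{-\alpha}\eta(t)$, with $0\le\alpha<\min\{2,n\}$. We prove that global existence holds if and only if an integral of the linear decay rate converges, and we determine the lifespan when it diverges. For $b=\jap{x}^{-\alpha}(1+t)^{-\beta}$, with $\beta>-1$ and $\alpha+\beta<1$, this proves the conjecture that the critical exponent is $1+2/(n-\alpha)$. In general, however, the size of $b$ does not determine the critical exponent. Every number in $(1,n/(n-2)_+)$ is critical for some smooth damping lying between two positive constants, and no other number can occur.
\end{abstract}

\maketitle

This paper concerns real-valued solutions to
\begin{equation}\label{eq:main}
\begin{cases}
u_{tt}-\Delta u+b(t,x)u_t=f(u), & t\ge0,\ x\in\R^n,\\
u(0,x)=\ee u_0(x),\quad u_t(0,x)=\ee u_1(x),
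\end{cases}
\end{equation}
where $\ee>0$ is small, the damping $b>0$ is effective, and
\begin{equation}\label{eq:f}
f(0)=0,\qquad |f(u)-f(v)|\lesssim|u-v|(|u|+|v|)^{p-1}.
\end{equation}
We put $p_\Fuj(d)=1+2/d$ and $p_\GN=n/(n-2)_+\in(1,\infty]$. Throughout, $p$ is finite and $1<p\le p_\GN$. By $T_\ee$ we denote the lifespan of the solution in $H^1\times L^2$. Our aim is to decide when $T_\ee=\infty$, with no regularity, monotonicity or product structure for $b$. Section~\ref{sec:known} recalls earlier work, and Section~\ref{sec:results} contains our results. The linear theory is stated in Section~\ref{sec:linear}, applied in Sections~\ref{sec:p1}--\ref{sec:p3}, and proved in Section~\ref{sec:p4}.

\section{Known results for effective damping}\label{sec:known}

Let $f(u)=|u|^p$. For $b\equiv1$ the critical exponent is $p_\Fuj(n)$, by Todorova and Yordanov~\cite{TY} and Zhang~\cite{Z}. Lin, Nishihara and Zhai~\cite{LNZ} found the same exponent for $b=(1+t)^{-\beta}$, $|\beta|<1$. Building on Wirth's linear theory~\cite{Wi}, D'Abbicco, Lucente and Reissig~\cite{DLR} proved global existence for $p>p_\Fuj(n)$ for a class of effective $b(t)$ with three controlled derivatives. Blow-up and lifespan estimates for regular $b(t)$ are given in~\cite{DL,II,ISW}. For $b=b(x)\sim\jap{x}^{-\alpha}$, $0\le\alpha<1$, Ikehata, Todorova and Yordanov~\cite{ITY} obtained the exponent $p_\Fuj(n-\alpha)$.

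Much less is known if $b$ depends on both variables, even for the model
\begin{equation}\label{eq:model}
b(t,x)=\mu\jap{x}^{-\alpha}(1+t)^{-\beta},\qquad \mu>0,\quad \beta>-1,\quad \alpha+\beta<1.
\end{equation}
For $\alpha,\beta\ge0$, Wakasugi~\cite{Wa} proved global existence if $p>p_\Fuj(n-\alpha)$, and he left open the expected blow-up for $p\le p_\Fuj(n-\alpha)$. Khader~\cite{Kh} proved global existence above a different exponent, allowing $\beta<0$. Nishihara, Sobajima and Wakasugi~\cite[Conjecture (i)]{NSW} conjectured that $p_\Fuj(n-\alpha)$ is critical throughout~\eqref{eq:model}. They proved blow-up for $\alpha<0$ and $\beta\in\{0,1\}$, where the adjoint equation has an explicit positive solution. To our knowledge, small data blow-up up to $p_\Fuj(n-\alpha)$ has remained open whenever $\alpha>0$ and $\beta\ne0$.

\section{Main results}\label{sec:results}

The following assumption is in force in the whole paper.

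\begin{Hyp}\label{Hyp}
The function $b$ is measurable and
\[ b(t,x)\approx\jap{x}^{-\alpha}\eta(t),\qquad 0\le\alpha<\min\{2,n\}. \]
Here $\eta$ is a positive $C^1$ function with $\eta(0)=1$ such that
\begin{enumerate}[(i)]
\item $-c_1\le(1+t)\eta'(t)/\eta(t)\le c_2<1$ for some constants $c_1,c_2$;
\item the diffusion length $R(t):=\bigl((1+t)/\eta(t)\bigr)^{1/(2-\alpha)}$ satisfies $R(t)/t\to0$ as $t\to\infty$.
\end{enumerate}
\end{Hyp}

For $\alpha=0$, condition (ii) is the usual effectiveness condition $t\eta(t)\to\infty$. For $\eta=(1+t)^{-\beta}$, the two conditions mean $\beta>-1$ and $\alpha+\beta<1$.

\begin{Not}
Let $\theta=1-\alpha/2$ and $w(x)=\exp(\jap{x}^\theta)$. For $0<\lambda\le1$ the Hilbert spaces $X_\lambda$ and $Y_\lambda$ are defined by
\begin{gather*}
\|(v_0,v_1)\|_{X_\lambda}^2=\int w^{2\lambda}\bigl(\jap{x}^{-\alpha}v_0^2+|\nabla v_0|^2+v_1^2\bigr)dx,\\
\|g\|_{Y_\lambda}^2=\int w^{2\lambda}\jap{x}^{\alpha}g^2\,dx.
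\end{gather*}
We write $X=X_1$, $Y=Y_1$ and $\|\cdot\|=\|\cdot\|_X$, and we identify a function $v_0$ with the pair $(v_0,0)$. To a solution $u$ we associate
\[ U(t)=\bigl(u(t,R(t)\,\cdot),\ R(t)\,u_t(t,R(t)\,\cdot)\bigr). \]
\end{Not}

\begin{Def}
The \emph{decay function} $m(t)$ is the supremum of $\|U(t)\|$ over all solutions to
\begin{equation}\label{eq:lin}
u_{tt}-\Delta u+b(t,x)u_t=0
\end{equation}
with $\|U(0)\|\le1$. We put
\[ J_p(T)=\int_0^T R(t)^2\,m(t)^{p-1}\,\frac{dt}{1+t},\qquad d(b)=\liminf_{t\to\infty}\frac{\log(1/m(t))}{\log R(t)}. \]
\end{Def}

Our main result reduces the semi-linear problem to this single linear quantity.

\begin{Thm}\label{Thm:main}
There is a nonzero bounded linear functional $\cM$ on $X$, independent of $p$ and $f$, such that the following holds for every $(u_0,u_1)\in X$ and all sufficiently small $\ee$. The constants $c,C>0$ do not depend on $\ee$ or $T$.
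\begin{enumerate}[(i)]
\item If $J_p(T)\le c\,\ee^{1-p}$ with $T<\infty$, then $T_\ee>T$ and $\|U(t)\|\le C\ee\,m(t)$ on $[0,T]$. In particular, the solution is global if $J_p(\infty)<\infty$.
\item Let $f(u)=|u|^p$, $p<p_\GN$ and $\cM(u_0,u_1)>0$. Then $J_p(T_\ee)\le C\ee^{1-p}$. In particular, if $J_p(\infty)=\infty$, then $T_\ee<\infty$ and
\[ J_p(T_\ee)\approx\ee^{1-p}. \]
\end{enumerate}
\end{Thm}

By density, there are data in $C_c^\infty$ with $\cM>0$. We shall see that $R$ and $m$ vary by bounded factors on dyadic intervals. Hence $J_p(\infty)$ is finite for $p>p_\Fuj(d(b))$ and infinite for $p<p_\Fuj(d(b))$. Thus \emph{the critical exponent is $p_\Fuj(d(b))$}. We compute it in two cases.

\begin{Thm}\label{Thm:fujita}
Assume that
\begin{enumerate}[(a)]
\item $\alpha=0$ and $b=b(t)$; or
\item $b=b_1(x)(1+t)^{-\beta}$, where $b_1\approx\jap{x}^{-\alpha}$ is measurable, $\beta>-1$ and $\alpha+\beta<1$.
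\end{enumerate}
Then $m(t)\approx R(t)^{-(n-\alpha)}$. Hence small data solutions are global if $p>p_\Fuj(n-\alpha)$. They blow up if $p\le p_\Fuj(n-\alpha)$, $f(u)=|u|^p$ and $\cM(u_0,u_1)>0$. In case~(b) the lifespan then satisfies
\[
\begin{cases}
T_\ee\approx\ee^{-\frac{2-\alpha}{1+\beta}\,\frac{p-1}{2-(n-\alpha)(p-1)}} & \text{if } p<p_\Fuj(n-\alpha),\\
\log T_\ee\approx\ee^{1-p} & \text{if } p=p_\Fuj(n-\alpha).
\end{cases}
\]
\end{Thm}

Without such structure, the Fujita exponent need not be critical.

\begin{Thm}\label{Thm:range}
One always has $(n-2)_+<d(b)<\infty$, so the critical exponent lies in $(1,p_\GN)$. Conversely, for every $d>(n-2)_+$ there is a smooth damping with
\[ b(t,x)\approx1,\qquad |\partial_t^l\nabla_x^i b(t,x)|\le C_{l,i}(1+t)^{-l-i/2}\quad(l,i\ge0), \]
for which $m(t)\approx(1+t)^{-d/2}$. Its critical exponent is $1+2/d$, and this exponent belongs to the blow-up range.
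\end{Thm}

In particular, $J_p(\infty)<\infty$ if $p=p_\GN<\infty$. So Theorem~\ref{Thm:main} decides small data global existence for $|u|^p$ for every admissible $p$.

\subsection{Examples}

\begin{Example}
Theorem~\ref{Thm:fujita}(a) covers the coefficients of~\cite{DLR}. It also covers their products with arbitrary measurable functions of $t$ lying between two positive constants.
\end{Example}

\begin{Example}
Theorem~\ref{Thm:fujita}(b) solves the problem left open in~\cite{Wa}. It proves Conjecture~(i) of~\cite{NSW} for all $0\le\alpha<\min\{2,n\}$. We do not treat $\alpha<0$.
\end{Example}

\begin{Example}
For $d$ slightly below $n$, the damping constructed in Section~\ref{sec:p3} can be taken uniformly as close as we like to the constant $n$. Therefore, arbitrarily small smooth perturbations of a constant damping produce small data blow-up above $p_\Fuj(n)$.
\end{Example}

\subsection{The method}

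We rescale dyadic time intervals to unit size, as in the renormalization method~\cite{BKL}. An argument in the spirit of $H$-convergence~\cite{MT} shows that limits of rescaled solutions solve parabolic equations in non-divergence form with measurable coefficients. The Krylov--Safonov inequality~\cite{KS} for these limits yields a solid convex cone which the \emph{wave} equation preserves exactly at large times. This replaces the missing maximum principle. Birkhoff's contraction argument~\cite{Bi} then produces $\cM$; compare the exponential separation for parabolic equations in~\cite{Hu}.

For the blow-up we keep the nonlinear solution in such a cone. This requires a universal bound of the kind known for the heat equation~\cite{PQS}. Its proof combines the energy and virial identities, as in~\cite{GT}, with a maximal function inequality. For fully nonlinear parabolic equations, anomalous decay rates and the resulting Fujita exponents appear in~\cite{AT,MQ}.

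\section{Linear decay estimates}\label{sec:linear}

\subsection{Rescaling and energy estimates}

Let $t_k=2^k-1$, $R_k=R(t_k)$ and $U_k=U(t_k)$. By Hypothesis~\ref{Hyp},
\[ \varrho_k:=R_{k+1}/R_k\in[\varrho_-,\varrho_+]\subset(1,\infty),\qquad \kappa_k:=2^{-k}R_k\to0. \]
Put $a_\nu(y)=(\nu^2+|y|^2)^{-\alpha/2}$ for $0\le\nu\le1$, and $a=a_0$. If $u$ solves~\eqref{eq:main}, then $v(s,y)=u(2^ks-1,R_ky)$ solves
\begin{equation}\label{eq:resc}
\kappa^2v_{ss}-\Delta v+\bb\,v_s=g,\qquad \Lambda^{-1}a_\nu\le\bb\le\Lambda a_\nu,
\end{equation}
with $\kappa=\kappa_k$, $\nu=1/R_k$, $\bb=2^{-k}R_k^2b$ and $g=R_k^2f(v)$. We only use $s\in[1/2,8]$, with $s\ge1$ if $k=0$, so $\Lambda$ is independent of $k$. With these coefficients and any $g$, we call~\eqref{eq:resc} the equation \emph{at scale $k$}. Writing $V=(v,\kappa v_s)$, we have
\[ U_k=V(1),\qquad U_{k+1}=D_kV(2),\qquad D_k(v_0,v_1):=\bigl(v_0(\varrho_k\,\cdot),\varrho_kv_1(\varrho_k\,\cdot)\bigr). \]
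The dilations gain weight: they are uniformly bounded from $X_{\lambda_0}$ to $X$, where $\lambda_0=\varrho_-^{-\theta}<1$. For the linear equation~\eqref{eq:lin} we write $U_{k+1}=S_kU_k$ and $U_k=S_{k,j}U_j$.

\begin{Def}
A \emph{parabolic solution} on a compact interval $I$, with source $g\in L^2(I,Y)$, is a function $v\in L^\infty(I,X)$ with $wa^{1/2}v_s\in L^2(I\times\R^n)$ which solves~\eqref{eq:resc} with $\kappa=\nu=0$ for \emph{some} measurable $\bb$.
\end{Def}

Both kinds of solutions satisfy $V\in C(I,X)$ and
\begin{equation}\label{eq:id}
\frac12\frac{d}{ds}\int\phi\,(\kappa^2v_s^2+|\nabla v|^2)+\int\phi\,\bb v_s^2=\int\phi\,gv_s-\int v_s\nabla v\cdot\nabla\phi
\end{equation}
for all weights $\phi(y)$ with $|\phi|+\jap{y}^{\alpha/2}|\nabla\phi|\lesssim w^2$. For parabolic solutions this follows by mollification in time, since $wa^{-1/2}\Delta v\in L^2$. We have $|\nabla w|^2/w^2\le\jap{y}^{-\alpha}\le a_\nu$. So the choice $\phi=w^{2\lambda}$ and Gronwall's lemma give
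\begin{equation}\label{eq:energy}
\|V(s)\|_{X_\lambda}^2+\int_{s_0}^s\!\!\int w^{2\lambda}a_\nu v_s^2\le C\|V(s_0)\|_{X_\lambda}^2+C\int_{s_0}^s\|g\|_{Y_\lambda}^2,
\end{equation}
uniformly in $\kappa$ and $\nu$. The term of order zero in the norm is controlled by integrating $v_s$ in time. Rescaling at the times $t_k$ and $t$, we see that solutions to~\eqref{eq:lin} satisfy
\begin{equation}\label{eq:between}
\|U_{k+1}\|\lesssim\|U(t)\|\lesssim\|U_k\|,\qquad t_k\le t\le t_{k+1}.
\end{equation}

We fix $\sigma>\max\{1,n/2\}$ with $\alpha\sigma<n$. Then $a\in L^\sigma_\loc$. Moreover, on any ball $B_\rho=\{|y|<\rho\}$, the space $H^1$ embeds compactly into $L^{2\sigma'}$, hence into $L^2(a\,dy)$.

\subsection{The parabolic limit}

The remaining statements of this section are proved in Section~\ref{sec:p4}, independently of Sections~\ref{sec:p1}--\ref{sec:p3}.

\begin{Lem}\label{Lem:limit}
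Let $v^j$ solve the equation at scale $k_j\to\infty$ on $I=[s_0,s_1]$. Assume that $V^j(s_0)$ is bounded in $X$ and that the sources $g^j$ converge to $g$ in $L^2(I,Y)$. Then a subsequence converges in $C(I,L^2_\loc)$ to a parabolic solution $v$ with source $g$, and $V^j(s_1)\to(v(s_1),0)$ in $X_{\lambda_0}$.
\end{Lem}

We always choose the subsequence so that $\varrho_{k_j}\to\varrho$. If $s_1=2$, it follows that $D_{k_j}V^j(2)\to v(2,\varrho\,\cdot)$ strongly in $X$.

\begin{Lem}\label{Lem:pos}
Let $v$ be a parabolic solution on $[1,2]$ with $v(1)\ge0$ and $g\ge0$. Then $v\ge0$, and the following holds for all $\rho\ge1$ and $\tau>0$.
\begin{enumerate}[(i)]
\item If $v>\tau$ on a subset of $[1,3/2]\times B_\rho$ of measure greater than $\tau$, then $v(2)\ge c(\rho,\tau)>0$ on $B_\rho$.
\item If $v(1)\ge1$ on $B_1$, then $v(2)\ge c(\rho)>0$ on $B_\rho$.
\item Let $\Psi>0$ be continuous and locally $H^1$, with $\bb\Psi_s\ge\Delta\Psi$ for all $\bb$ as in~\eqref{eq:resc} with $0<\nu\le1$. If $g=0$ and $v(1)\le\Psi(1)$, then $v\le\Psi$.
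\end{enumerate}
\end{Lem}

\subsection{An invariant cone}

For $K\ge1$ and $\delta>0$ we define
\begin{gather*}
\cP_K=\{(P,0)\in X:\ P\ge\mathbf 1_{B_1},\ \|P\|\le K\},\\
\cC(K,\delta)=\{A(P+W):\ A\ge0,\ P\in\cP_K,\ W\in X,\ \|W\|\le\delta\}.
\end{gather*}
Let $\ell(v_0,v_1)$ be the mean value of $v_0$ on $B_1$. We only use $\delta\le\min\{1,1/(2\|\ell\|)\}$. Then $\cC(K,\delta)$ is a closed convex cone, since it is generated by a weakly compact convex set on which $\ell\ge1/2$. For $V=A(P+W)$ in this cone,
\begin{equation}\label{eq:cone1}
\|V\|\le2KA\le4K\ell(V).
\end{equation}
Consequently,
\begin{equation}\label{eq:cone2}
V\in\cC(K,\delta/2),\quad \|V'\|\le\frac{\delta}{4K}\|V\|\quad\Longrightarrow\quad V+V'\in\cC(K,\delta).
\end{equation}
We fix $\chi\in C_c^\infty$ with $\chi\ge\mathbf 1_{B_1}$.

\begin{Prop}\label{Prop:cone}
There are $\delta_0,c>0$ and a nondecreasing function $K(Q)\ge1+\|\chi\|$ of $Q\ge0$ with the following property. Let $K\ge K(Q)$ and $\delta\le\delta_0$. Let $v^j\to v$ as in Lemma~\ref{Lem:limit}, with $I=[1,2]$. Assume that
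\[ V^j(1)=P_j+W_j,\qquad P_j\in\cP_K,\quad \|W_j\|\le\delta, \]
that $g\ge0$, and that $\|g(s)\|_{Y_\lambda}\le Q\|v(s)\|_{X_\lambda}$ for $\lambda=\lambda_0,1$. Then, along a subsequence,
\[ D_{k_j}V^j(2)\in\cC(K,\delta/2),\qquad \|D_{k_j}V^j(2)\|\ge c. \]
\end{Prop}

This leads to a form of the diffusion phenomenon for measurable damping: all solutions to~\eqref{eq:lin} are asymptotic to multiples of a single one.

\begin{Thm}\label{Thm:lin}
There exist $G_k\in X$, $\cM_k\in X^*$ and $q\in(0,1)$ such that
\[ G_{k+1}=S_kG_k,\qquad \cM_{k+1}S_k=\cM_k,\qquad \cM_k(G_k)=1. \]
The numbers $m_k=\|G_k\|$ satisfy $m_{k+1}\approx m_k$ and $\|\cM_k\|\approx1/m_k$, and
\begin{equation}\label{eq:sep}
\|S_{k,j}V-\cM_j(V)G_k\|\le Cq^{k-j}\,\frac{m_k}{m_j}\,\|V\|,\qquad k\ge j\ge0.
\end{equation}
Moreover, let $K\ge K(0)$ and $\delta\le\delta_0$. For all sufficiently large $k$ we have $G_k\in\cC(K,\delta_0/2)$ and
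\begin{gather}
S_k\,\cC(K,\delta)\subset\cC(K,\delta/2),\label{eq:inv}\\
\cM_k(V)\ge\frac{\delta}{4K}\,\frac{\|V\|}{m_k}\qquad\text{for }V\in\cC(K,\delta/2).\label{eq:Mpos}
\end{gather}
\end{Thm}

We define $\cM=\cM_0$. From~\eqref{eq:between} and~\eqref{eq:sep} we obtain
\begin{equation}\label{eq:prop}
\|S_{k,j}\|\approx m_k/m_j,\qquad m(t)\approx m_k\quad\text{for }t\in[t_k,t_{k+1}].
\end{equation}
Hence $J_p(t_k)\approx\sum_{j<k}\mu_j$, where $\mu_j:=R_j^2m_j^{p-1}\approx\mu_{j+1}$.

\section{Proof of Theorem~\ref{Thm:main}}\label{sec:p1}

\subsection{Local existence in the weighted energy space}

For $z\in\R^n$ we put
\[ r_z=\jap{z}^{\alpha/2},\qquad v^z(y)=r_z^{2/(p-1)}v(z+r_zy),\qquad [v]=\sup_z\|v^z\|_{H^1(B_1)}. \]
On the ball $B(z,r_z)$ we have $\jap{y}\approx\jap{z}$ and $w(y)\approx w(z)$. Sobolev's inequality for $v^z$ gives
\[ \int_{B(z,r_z)}\jap{y}^\alpha|v|^{2p}\lesssim\|v^z\|_{H^1(B_1)}^{2p-2}\int_{B(z,r_z)}\bigl(\jap{y}^{-\alpha}v^2+|\nabla v|^2\bigr). \]
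Summing over a covering with bounded overlap, we find
\begin{equation}\label{eq:tame}
\bigl\||v|^p\bigr\|_{Y_\lambda}\le C_0[v]^{p-1}\|v\|_{X_\lambda}\quad(\lambda=\lambda_0,1),\qquad [v]\lesssim\|v\|.
\end{equation}

In the same way, $f:X\to Y$ is Lipschitz on bounded sets. So~\eqref{eq:main} is locally well-posed in $X$ by the contraction principle. The lifespan in $X$ equals $T_\ee$. Indeed, suppose that $u$ is bounded in $H^1$ on a bounded interval, and let $1/p<\lambda<1$. The inequality $\|w^\lambda f(u)\|_{L^2}\lesssim\|u\|_{H^1}^{p-1}\|w^\lambda u\|_{H^1}$ and the weighted energy estimate bound $\|w^\lambda u\|_{H^1}$. This bounds $f(u)$ in $Y$.

Note that $\|v^z\|_{H^1(B_1)}\to0$ as $|z|\to\infty$, uniformly on bounded subsets of $X$. Together with the theorems of Rellich and Arzel\`a--Ascoli, this gives the following fact.
\begin{itemize}
\item[(C)] Let $p<p_\GN$. If $v^j$ is bounded in $L^\infty(I,X)$ and $v^j_s$ is bounded in $L^2(I,L^2_\loc)$, then along a subsequence $v^j\to v$ in $C(I,L^2_\loc)$ and $|v^j|^p\to|v|^p$ in $L^2(I,Y)$.
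\end{itemize}

\subsection{Decay estimates for the semi-linear problem}

For the solution to~\eqref{eq:main} we put
\[ F_k=U_{k+1}-S_kU_k,\qquad Z_k=R_k^{2/(p-1)}\|U_k\|. \]
By~\eqref{eq:energy}, \eqref{eq:tame} and a continuity argument, there is $Z_*>0$ with the following property. If $Z_k\le Z_*$, then $T_\ee>t_{k+1}$ and
\begin{equation}\label{eq:step}
\|U(t)\|\lesssim\|U_k\|\quad\text{on }[t_k,t_{k+1}],\qquad \|F_k\|\lesssim R_k^2\|U_k\|^p.
\end{equation}
Duhamel's formula reads $U_k=S_{k,0}U_0+\sum_{j<k}S_{k,j+1}F_j$. Let $x_k=\|U_k\|/m_k$, so that $Z_k^{p-1}=\mu_kx_k^{p-1}$. If $Z_j\le Z_*$ for all $j<k$, then~\eqref{eq:prop} gives
\[ x_k\le C\ee+C\sum_{j<k}\mu_jx_j^p. \]
Suppose that $\ee^{p-1}\sum_{j\le k}\mu_j$ is below a suitable constant. By induction we get $x_j\le2C\ee$ and $Z_j\le Z_*$ for all $j\le k$. Since $\sum_{j\le k}\mu_j\lesssim1+J_p(t_k)$, this proves part~(i).

\subsection{A universal bound}

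In the rest of this section $f(u)=|u|^p$ and $p<p_\GN$. The function
\begin{equation}\label{eq:norm}
v(s,y)=R_k^{2/(p-1)}u(2^ks-1,R_ky)
\end{equation}
solves the equation at scale $k$ with source $|v|^p$. We need to control it when it is no longer small.

\begin{Prop}\label{Prop:univ}
Let $v^j$ solve the equation at scale $k_j\to\infty$ with source $|v^j|^p$ on the whole interval $[1/2,8]$. Assume that $\|V^j(1/2)\|\le Z$. Then $V^j$ is bounded in $C([1/2,3],X)$, and every limit $v$ satisfies
\[ [v(s)]\le C_*,\qquad 1\le s\le2. \]
The constant $C_*$ depends only on $n,p,\alpha,\Lambda$, and not on $Z$.
\end{Prop}

\begin{proof}
Let $v$ be one of the $v^j$, or a parabolic solution with source $|v|^p$. Fix $z\in\R^n$. Then $v^z$ solves an equation of the same form, with $r_z\kappa$ in place of $\kappa$ and $r_z^2\bb(s,z+r_zy)$ in place of $\bb$. In Steps 1--3 we denote these new objects again by $v,\kappa,\bb$, and we assume $\kappa\le1$. For fixed $z$ this holds for large $j$. With $\tilde a(y)=r_z^2|z+r_zy|^{-\alpha}$ and $y_*=-z/r_z$ we have
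\begin{equation}\label{eq:tildea}
\jap{y}^{-\alpha}\lesssim\bb\lesssim\tilde a\lesssim\jap{y}^{\alpha}\bigl(1+|y-y_*|^{-\alpha}\bigr).
\end{equation}
All constants below are independent of $z$. Let $\omega=1/w$, so that $|\nabla\omega|^2\lesssim\min\{1,\bb\}\,\omega^2$. We put
\[ N(I)=\int_I\!\int\omega\,(\bb v_s^2+|\nabla v|^2+\kappa^2v_s^2),\qquad L(I)=\int_I\!\int\omega\,(1+\tilde a)v^2. \]

\emph{Step 1. There is $\gamma\in(0,1)$ such that}
\begin{equation}\label{eq:L}
L(I)\le C(1+N(I))^{1-\gamma}\qquad\text{if }1\le|I|\le8.
\end{equation}
Let $B=B(y_0,1)$, $B'=B(y_0,2)$ and $N_B=1+\int_I\int_{B'}(\bb v_s^2+|\nabla v|^2)$. In this step, implicit constants may contain a fixed power of $\jap{y_0}$.

Given $s\in I$ and $0<h\le1$, choose an interval $I'\subset I$ of length $h$ containing $s$. Let $I''$ be its middle third. We test the equation with a cut-off supported in $I'\times B'$ and equal to $1$ on $I''\times B$. This gives $\int_{I''}\int_B|v|^p\lesssim h^{-1}N_B^{1/2}$. Selecting a good time in $I''$ and integrating $v_s$ from there, we get
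\[ \|v(s)\|_{L^1(B)}\lesssim\bigl(h^{-2}N_B^{1/2}\bigr)^{1/p}+h^{1/2}N_B^{1/2}. \]
Take $h$ equal to a small negative power of $N_B$. Since $p>1$, we obtain $\sup_I\|v\|_{L^1(B)}^2\lesssim N_B^{1-\gamma_1}$ for some $\gamma_1\in(0,1)$. By~\eqref{eq:tildea} and the Gagliardo--Nirenberg inequality, for some $\vartheta\in(0,1)$,
\[ \int_B(1+\tilde a)v^2\lesssim\|v\|_{L^{2\sigma'}(B)}^2\lesssim\|v\|_{L^1(B)}^{2\vartheta}\|\nabla v\|_{L^2(B)}^{2-2\vartheta}+\|v\|_{L^1(B)}^2. \]
Thus $\int_I\int_B(1+\tilde a)v^2\lesssim N_B^{1-\gamma}$ with $\gamma=\gamma_1\vartheta$. We multiply by $\omega(y_0)$, sum over a lattice of centers $y_0$, and apply H\"older's inequality. Since $\omega$ decays faster than any power, \eqref{eq:L} follows.

\emph{Step 2. For the solutions $v^j$ we have $N([1/2,4])\le C(Z)$.}
For every $l$ it holds that $r_z^l\,\omega(y)\le C_l\,w(z+r_zy)$, as one sees by distinguishing whether $r_z|y|\le|z|/2$ or not. Therefore, all boundary terms at $s=1/2$ below are bounded by $C(Z)$.

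Let $e=\frac12(\kappa^2v_s^2+|\nabla v|^2)-\frac1{p+1}|v|^pv$. By~\eqref{eq:id},
\begin{equation}\label{eq:nlenergy}
\frac{d}{ds}\int\omega e+\frac12\int\omega\bb v_s^2\le C\int\omega|\nabla v|^2.
\end{equation}
Let $4\le s_1<s_2\le8$ and $I=[1/2,s_2]$. Put $\zeta=e^{-As}(s_2-s)^2$ and $\psi=-\zeta'\ge A\zeta$ on $I$. Testing the equation with $\psi\omega v$ gives
\[ \int_I\!\int\psi\omega|v|^pv\le\int_I\!\int\psi\omega\,(|\nabla v|^2-\kappa^2v_s^2)+C(Z)+C\bigl(N(I)L(I)\bigr)^{1/2}. \]
We multiply~\eqref{eq:nlenergy} by $\zeta$, integrate, and insert this inequality. With $c_p=\frac12-\frac1{p+1}>0$ we find
\begin{multline*}
\int_I\!\int\omega\Bigl(\frac\zeta2\,\bb v_s^2+c_p\psi\,(|\nabla v|^2+\kappa^2v_s^2)\Bigr)\\
\le C\int_I\!\int\zeta\omega|\nabla v|^2+C(Z)+C\bigl(N(I)L(I)\bigr)^{1/2}.
\end{multline*}
The constant in the first term on the right does not depend on $A$, so this term is absorbed for a large fixed $A$. By~\eqref{eq:L},
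\[ (s_2-s_1)^2N([1/2,s_1])\le C(Z)+C\bigl(1+N([1/2,s_2])\bigr)^{1-\gamma/2}. \]
The claim follows from Young's inequality and the standard iteration lemma~\cite[Lemma 6.1]{Gi}. This lemma states that a bounded function $H\ge0$ on $[s_-,s_+]$ with $H(s_1)\le\frac12H(s_2)+C(s_2-s_1)^{-l}$ for all $s_1<s_2$ satisfies $H(s_-)\le C_l\,C(s_+-s_-)^{-l}$.

\emph{Step 3. Parabolic solutions.}
Now let $\kappa=0$, and put
\[ \mathcal D(s)=\int\omega\bb v_s^2,\qquad E(s)=\int\omega\bigl(|\nabla v|^2+\jap{y}^{-\alpha}v^2\bigr). \]
For a.e.\ $s$ we have $-\Delta v=|v|^p-\bb v_s$. Lemma~\ref{Lem:elliptic} in the Appendix gives
\[ |v|^p\le C+C\,\mathrm{M}(\mathbf 1_{B'}\bb v_s)\quad\text{a.e.\ on }B, \]
where $\mathrm M$ is the Hardy--Littlewood maximal operator. The weight $1/\tilde a$ is a multiple of $|y-y_*|^\alpha$ with $0\le\alpha<n$. So $\mathrm M$ is bounded on $L^2(dy/\tilde a)$, uniformly in $z$, by~\cite{Mu}. Summing over the balls $B$, we obtain
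\begin{equation}\label{eq:2p}
\int\omega\,|v|^{2p}/\tilde a\le C(1+\mathcal D(s)).
\end{equation}
Together with~\eqref{eq:id} and $\bb\approx\tilde a$, this gives
\begin{equation}\label{eq:E}
|E'(s)|\le C(1+\mathcal D(s)+E(s)).
\end{equation}

Assume in addition that $v$ is defined on $[1/2,3]$. Let $I_r=[1-r,2+r]$ for $0\le r\le1/2$. By~\eqref{eq:2p}, by testing the equation with $\omega v$, and by~\eqref{eq:L},
\[ \int_{I_r}\!\int\omega\bigl(|v|^{p+1}+|\nabla v|^2\bigr)\le C\bigl((1+N(I_r))L(I_r)\bigr)^{1/2}\le C(1+N(I_r))^{1-\gamma/2}. \]
For $r<r'$ we integrate~\eqref{eq:nlenergy} against a cut-off supported in $I_{r'}$ and equal to $1$ on $I_r$. We get
\[ N(I_r)\le C(r'-r)^{-1}(1+N(I_{r'}))^{1-\gamma/2}. \]
No initial data appear here. The iteration lemma and~\eqref{eq:L} give $N(I_0)+L(I_0)\le C$. Then~\eqref{eq:E} gives $E\le C$ on $[1,2]$. Since $z$ is arbitrary, the original function satisfies $[v(s)]\le C_*$ on $[1,2]$.

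\emph{Step 4. Conclusion.}
We return to the original variables. Let $H>Z$. Suppose that, along a subsequence, $\|V^j\|$ reaches the value $H$ for the first time at $s_j\le3$, and $s_j\to\bar s$. By~\eqref{eq:energy} and~\eqref{eq:tame} there is $h=h(H)\in(0,1)$ such that, for large $j$, $\|V^j\|\le CH$ on $I=[1/2,\bar s+h]$. By~(C) and Lemma~\ref{Lem:limit}, a subsequence converges on $I$ to a parabolic solution $v$ with source $|v|^p$.

By Step~2 and lower semicontinuity, $N(I)\le C(Z)$ for each $v^z$. Then~\eqref{eq:E} gives $[v(s)]\le C(Z)$ on $I$. By~\eqref{eq:energy}, \eqref{eq:tame} and Gronwall's lemma, the norm of $|v|^p$ in $L^2(I,Y)$ is at most $C(Z)$. Since $|v^j|^p\to|v|^p$ in this space, \eqref{eq:energy} yields
\[ \limsup_{j\to\infty}\ \sup_I\|V^j\|\le C(Z). \]
This bound is independent of $H$, which is a contradiction for large $H$. Hence $V^j$ is bounded on $[1/2,3]$. By~(C) and Lemma~\ref{Lem:limit}, Step~3 applies to its limits.
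\end{proof}

\subsection{Conclusion of the proof}

We fix, in this order,
\[ Q=C_0C_*^{p-1},\qquad K=K(Q),\qquad \cC=\cC(K,\delta_0),\qquad Z=4K\bigl(1+|B_1|^{-1/2}C_*\bigr). \]

\begin{Lem}\label{Lem:induction}
There are $k_1\ge1$ and $c>0$ with the following property. If $k\ge k_1$, a solution $u$ exists on $[t_{k-1},t_{k+3}]$, $Z_{k-1}\le Z$ and $U_k\in\cC$, then
\begin{equation}\label{eq:three}
Z_k\le Z,\qquad U_{k+1}\in\cC,\qquad \cM_{k+1}(F_k)\ge c\,R_k^2\|U_k\|^p/m_k.
\end{equation}
\end{Lem}

\begin{proof}
Otherwise there are solutions and indices $k=k_j\to\infty$ for which~\eqref{eq:three} fails with $c=1/j$. In particular, $U_{k}\ne0$. Define $v^j$ by~\eqref{eq:norm}. Since $\|V^j(1/2)\|\lesssim Z$, Proposition~\ref{Prop:univ} applies. So $V^j$ is bounded on $[1,2]$, and a subsequence of $v^j$ converges to some $v$ with $[v]\le C_*$. We show that all three assertions hold along a further subsequence.

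By~\eqref{eq:cone1},
\[ Z_{k}=\|V^j(1)\|\le4K\ell(V^j(1))\to4K\ell(v(1))<Z, \]
which gives the first assertion.

Write $V^j(1)=A_j(P_j+W_j)$ as in the definition of $\cC$. We may assume that $A_j\to A\in[0,\infty)$. The functions $\hat v^j=v^j/A_j$ have the sources $A_j^{p-1}|\hat v^j|^p$. Since $[v^j]$ is bounded, \eqref{eq:energy} and~\eqref{eq:tame} show that they satisfy the assumptions of~(C) on $[1,2]$. Their limit $\hat v$ satisfies $A\hat v=v$ and has the source $g=A^{p-1}|\hat v|^p\ge0$. By~\eqref{eq:tame},
\[ \|g\|_{Y_\lambda}\le C_0[v]^{p-1}\|\hat v\|_{X_\lambda}\le Q\|\hat v\|_{X_\lambda}. \]
Now Proposition~\ref{Prop:cone} gives the second assertion.

Finally, $\Theta_j:=R_{k}^{2/(p-1)}A_j^{-p}F_{k}$ is obtained by solving the equation at scale $k$ on $[1,2]$, with zero data and source $|\hat v^j|^p$, and then applying $D_k$. The limiting source $|\hat v|^p$ does not vanish identically on $[1,3/2]$, because $\ell(\hat v(1))\ge1/2$. Hence neither does the limiting solution. By Lemmas~\ref{Lem:limit} and~\ref{Lem:pos}(i), $\Theta_j\to(\Theta,0)$ in $X$, where $\Theta\ge c'\mathbf 1_{B_1}$ for some $c'>0$. So $\Theta_j\in\cC(K',\delta_0/2)$ for some fixed $K'$ and all large $j$. By~\eqref{eq:Mpos},
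\[ \liminf_{j\to\infty}\,m_{k}\,\cM_{k+1}(\Theta_j)>0. \]
Since $A_j\ge Z_k/(2K)$, the third assertion holds with a constant independent of $j$. This is a contradiction.
\end{proof}

Let $\cM(u_0,u_1)>0$. By Theorem~\ref{Thm:lin} and~\eqref{eq:cone2}, we can fix $k_2\ge k_1$ such that $S_{k_2,0}(u_0,u_1)$ is an interior point of $\cC$. By~\eqref{eq:step},
\[ U_{k_2}=\ee S_{k_2,0}(u_0,u_1)+O(\ee^p). \]
Put $M_k=\cM_k(U_k)$. For small $\ee$ we thus have $U_{k_2}\in\cC$, $Z_{k_2-1}\le Z$ and $M_{k_2}\gtrsim\ee$.

By induction, \eqref{eq:three} holds for all $k\ge k_2$ with $t_{k+3}<T_\ee$. Since $M_k\lesssim\|U_k\|/m_k$, for these $k$ we obtain
\[ M_{k+1}=M_k+\cM_{k+1}(F_k)\ge M_k\bigl(1+c\mu_kM_k^{p-1}\bigr),\qquad \mu_kM_k^{p-1}\lesssim Z^{p-1}. \]
The two inequalities imply $M_k^{1-p}-M_{k+1}^{1-p}\gtrsim\mu_k$. So the sum of $\mu_k$ over these $k$ is at most $C\ee^{1-p}$. Since $\mu_{k+1}\approx\mu_k$, we conclude that $J_p(T_\ee)\lesssim\ee^{1-p}$. If $T_\ee<\infty$, the reverse inequality follows from part~(i). \qed

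\section{Proof of Theorem~\ref{Thm:fujita}}\label{sec:p2}

We compute $m$ from conservation laws. Consider weights $\phi_k$ satisfying, uniformly in $k$,
\[ c\,\mathbf 1_{B_1}\le\phi_k\le C(1+a)\jap{y}^C. \]
They define uniformly bounded functionals on $X$, which are bounded below on $\cP_{K(0)}$. We choose $\delta$ small and then $j$ large. Let $u$ be the solution to~\eqref{eq:lin} with $U_j=(\chi,0)$; it has compact support in $x$. By~\eqref{eq:inv}, $U_k\in\cC(K(0),\delta)$ for $k\ge j$. By~\eqref{eq:Mpos}, $\cM_j(U_j)>0$. Therefore,
\begin{equation}\label{eq:moment}
\int\phi_k(y)\,u(t_k,R_ky)\,dy\approx\|U_k\|\approx m_k,\qquad k\ge j.
\end{equation}

In case (a), the function $\int u_t\,dx$ solves $\xi'+b(t)\xi=0$ and vanishes at $t_j$. So $\int u\,dx$ is a positive constant. With $\phi_k=1$, \eqref{eq:moment} gives $R_k^nm_k\approx1$.

In case (b) we put
\[ \mathcal L(t)=\int\bigl(b_1u+(1+t)^\beta u_t\bigr)dx,\qquad\text{so that}\qquad \mathcal L'(t)=\beta(1+t)^{\beta-1}\int u_t\,dx. \]
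On $[t_k,t_{k+1}]$ we have $(1+t)^\beta\approx2^{-k}R_k^{2-\alpha}$, and hence
\[ (1+t)^\beta\int|u_t|\,dx\lesssim\kappa_kR_k^{n-\alpha}m_k,\qquad \kappa_k\approx2^{-k(1-\alpha-\beta)/(2-\alpha)}. \]
We apply~\eqref{eq:moment} with $\phi_k(y)=R_k^\alpha b_1(R_ky)$. For large $k$ it follows that
\[ \mathcal L(t_k)\approx R_k^{n-\alpha}m_k,\qquad \mathcal L(t_{k+1})=(1+O(\kappa_k))\,\mathcal L(t_k). \]
Since $\sum\kappa_k<\infty$, the sequence $\mathcal L(t_k)$ has a positive limit. Thus $m_k\approx R_k^{\alpha-n}$.

In both cases the remaining assertions follow from~\eqref{eq:prop} and Theorem~\ref{Thm:main}. \qed

\section{Proof of Theorem~\ref{Thm:range}}\label{sec:p3}

\subsection{Bounds for $d(b)$}

The inequality $d(b)<\infty$ follows from $m_{k+1}\gtrsim m_k$. For the lower bound we construct a barrier. Let $d_0=(n-2)_+$, so that $d_0<n-\alpha$. Let $d=d_0+\tau$ with $\tau>0$ small. For $\varrho\in[\varrho_-,\varrho_+]$ we put
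\[ \Psi(s,y)=\varrho^{d(1-s)}h(r),\qquad r=\varrho^{1-s}|y|,\qquad h(r)=\exp\Bigl(-\int_0^r\varphi(\xi)\frac{d\xi}{\xi}\Bigr), \]
where
\[
\varphi(r)=\begin{cases} d\,(r/r_0)^{2-\alpha}, & r\le r_0,\\ \min\{n+1,\ d_0+\tau(r/r_0)^{n+2}\}, & r\ge r_0.\end{cases}
\]
The distribution $\Delta\Psi$ is a locally integrable function. The inequality $\bb\Psi_s\ge\Delta\Psi$ is equivalent to
\begin{equation}\label{eq:barrier}
r\varphi'+(n-2-\varphi)\varphi\ge\Gamma\,r^{2-\alpha}(d-\varphi),\qquad \Gamma:=\bb\,r^\alpha\varrho^{2s-2}\log\varrho.
\end{equation}
Here $0\le\Gamma\le C_1$ everywhere and $\Gamma\ge1/C_1$ for $r\ge1$. We check~\eqref{eq:barrier} in three regions.
\begin{itemize}
\item For $r<r_0$, the left side is at least $(n-\alpha-d)\varphi$, and the right side is at most $C_1r_0^{2-\alpha}\varphi$. We fix $r_0$ so small that~\eqref{eq:barrier} holds for all small $\tau$.
\item Where $r>r_0$ and $\varphi<n+1$, the left side is nonnegative and the right side is nonpositive.
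\item Where $\varphi=n+1$, the left side equals $-3(n+1)$, and the right side is at most $-r^{2-\alpha}/C_1$. For small $\tau$ this region contains only large $r$, so~\eqref{eq:barrier} holds.
\end{itemize}

Fix $l\ge1$. For large $k$, \eqref{eq:Mpos}, \eqref{eq:inv} and~\eqref{eq:cone1} give
\[ \frac1{m_k}\lesssim\cM_k(\chi)=\cM_{k+l}(S_{k+l,k}\chi)\lesssim\frac{\ell(S_{k+l,k}\chi)}{m_{k+l}}. \]
Along any sequence $k\to\infty$, we apply Lemmas~\ref{Lem:limit} and~\ref{Lem:pos}(iii) $l$ times, starting from $\chi\le Ch$. Since $h\le1$, we obtain
\[ \limsup_{k\to\infty}\frac{m_{k+l}R_{k+l}^d}{m_kR_k^d}\le C, \]
with $C$ independent of $l$. Let $d_0<d'<d$, and choose $l$ with $C\varrho_-^{-l(d-d')}<1$. Then $m_{k+l}R_{k+l}^{d'}\le m_kR_k^{d'}$ for all large $k$. Hence $m_k\lesssim R_k^{-d'}$, and $d(b)>d_0$.

\subsection{Damping with a prescribed critical exponent}

Let $\alpha=0$, $\eta=1$, $d>(n-2)_+$ and $\gamma=(d-n)/2>-1$. We construct $\Phi(\tau,x)=\tau^{\gamma+1}h(|x|^2/\tau)$, for $\tau>0$, such that
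\begin{equation}\label{eq:Phi}
-\Phi_\tau\approx\Delta\Phi\approx(\tau+|x|^2)^\gamma,\qquad |\Phi_{\tau\tau}|\lesssim\tau^{-1}(\tau+|x|^2)^\gamma.
\end{equation}

If $\gamma\le0$, we take
\[ \Phi=(\tau+|x|^2)^{\gamma+1}-A(H\tau+|x|^2)^{\gamma+1},\qquad A=\frac d{2n},\quad AH^{\gamma+1}=2. \]
Direct differentiation gives $-\Phi_\tau\ge(\gamma+1)(\tau+|x|^2)^\gamma$ and $\Delta\Phi\ge(\gamma+1)d\,(\tau+|x|^2)^\gamma$. The upper bounds are clear.

If $\gamma>0$, we take $h$ smooth on $[0,\infty)$, with $h'>0$, $h''\ge0$, and $h(\xi)=(\xi-1)^{\gamma+1}-A$ for $\xi\ge3$. Then
\[ \Delta\Phi=\tau^\gamma(2nh'+4\xi h''),\qquad -\Phi_\tau=\tau^\gamma\bigl(\xi h'-(\gamma+1)h\bigr). \]
For $\xi\ge3$ the last bracket equals $(\gamma+1)((\xi-1)^\gamma+A)$. After subtracting a large constant from $h$, the bracket is positive everywhere. So~\eqref{eq:Phi} holds.

We now put $\tau=t+t_*$, with $t_*$ large, and define
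\[ b=\frac{\Delta\Phi-\Phi_{\tau\tau}}{-\Phi_\tau}. \]
Then $b\approx1$. Moreover, $b=h_0(|x|^2/\tau)+\tau^{-1}h_1(|x|^2/\tau)$ with $|h_i^{(l)}(\xi)|\lesssim(1+\xi)^{-l}$, which gives the bounds for the derivatives. For the solution $u$ of Section~\ref{sec:p2},
\[ \frac{d}{dt}\int(\Delta\Phi\,u-\Phi_\tau u_t)\,dx=\int(\Delta\Phi-\Phi_{\tau\tau}+b\Phi_\tau)\,u_t\,dx=0. \]
At $t=t_k$, the first term of the conserved integral is comparable to $R_k^dm_k$, by~\eqref{eq:moment} and~\eqref{eq:Phi}. The second term is $O(R_k^{d-1}m_k)$. Hence $m_k\approx R_k^{-d}$. Since $R(t)=(1+t)^{1/2}$, Theorem~\ref{Thm:main} completes the proof. \qed

\section{Proof of Theorem~\ref{Thm:lin}}\label{sec:p4}

\subsection{Proof of Lemma~\ref{Lem:limit}}

Let $\kappa^j,a^j,\bb^j$ denote $\kappa,a_\nu,\bb$ at scale $k_j$, and put $h^j=\bb^jv^j_s$. We have $\sqrt{a^j}\to\sqrt a$ in $L^{2\sigma}_\loc$. By~\eqref{eq:energy}, along a subsequence $v^j\to v$ in $C(I,L^{2\sigma'}_\loc)$, and
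\[ w\sqrt{a^j}\,v_s^j\rightharpoonup w\sqrt a\,v_s,\qquad wh^j/\sqrt{a^j}\rightharpoonup wh/\sqrt a\qquad\text{in }L^2(I\times\R^n). \]
Moreover, $\kappa^jv^j_s\to0$ in $L^2(I\times\R^n)$. Hence $h=\Delta v+g$.

Let $0\le\phi\in C_c^\infty(\R^n)$. We test the equation with $\phi v^j$. The terms containing $\kappa^j$, including those at the endpoints of $I$, tend to zero. Apart from the gradient term, each other term is the product of a weakly and a strongly convergent factor. Therefore,
\[ \int_I\!\int\phi|\nabla v^j|^2\to\int_I\!\int\bigl(\phi(g-h)v-v\nabla v\cdot\nabla\phi\bigr)=\int_I\!\int\phi|\nabla v|^2. \]
Thus $\nabla v^j\to\nabla v$ strongly in $L^2(I,L^2_\loc)$.

Next, let $\psi(s,y)\ge0$ be a test function supported in $(s_0,s_1)\times(\R^n\setminus\{0\})$. The local energy identity reads
\[ \iint\psi h^jv^j_s=\iint\Bigl(\frac{\psi_s}2\bigl((\kappa^jv_s^j)^2+|\nabla v^j|^2\bigr)-v_s^j\nabla v^j\cdot\nabla\psi+\psi g^jv_s^j\Bigr). \]
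We can pass to the limit on the right. Since $v_s$ and $\Delta v$ are in $L^2$ near the support of $\psi$, the limit equals $\iint\psi(\Delta v+g)v_s=\iint\psi hv_s$. The bounds for $\bb^j$ imply
\[ (h^j)^2+(a^jv_s^j)^2\le(\Lambda+\Lambda^{-1})\,a^jh^jv_s^j. \]
We have just shown that the right side converges in distributions away from $y=0$. The left side is weakly lower semicontinuous. So
\[ (h-\Lambda^{-1}av_s)(h-\Lambda av_s)\le0\quad\text{a.e.} \]
This means that $h=\bb v_s$ for some measurable $\bb$ with $\Lambda^{-1}a\le\bb\le\Lambda a$. Hence $v$ is a parabolic solution.

Finally, let $e_j(s)=\int\phi\,((\kappa^jv_s^j)^2+|\nabla v^j|^2)$. By~\eqref{eq:id}, \eqref{eq:energy} and the strong convergence of $g^j$, we have $e_j(s_1)\le e_j(s)+o(1)$ as $s\uparrow s_1$, uniformly in $j$. Moreover, $e_j$ converges in $L^1(I)$ to the continuous function $\int\phi|\nabla v|^2$. Averaging over $s$ close to $s_1$, we get
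\[ \limsup_{j\to\infty}e_j(s_1)\le\int\phi|\nabla v(s_1)|^2. \]
Together with weak convergence, this gives $V^j(s_1)\to(v(s_1),0)$ in $H^1_\loc\times L^2_\loc$. The sequence is bounded in $X$, so it converges in $X_{\lambda_0}$. \qed

\subsection{Proof of Lemma~\ref{Lem:pos}}

We first approximate $v$ by classical solutions. Choose smooth $\bb_i\to\bb$ a.e.\ with $\Lambda^{-1}a_{1/i}\le\bb_i\le\Lambda a_{1/i}$. By cut-off and mollification, approximate $v(1)$ in $X$ and $g$ in $L^2([1,2],Y)$ by nonnegative test functions. Let $v_i\ge0$ solve the corresponding parabolic Dirichlet problems on balls exhausting $\R^n$.

The $v_i$ satisfy~\eqref{eq:energy}, and $\bb_i^{\pm1/2}\to\bb^{\pm1/2}$ in $L^2_\loc$. So every weak limit is a parabolic solution with the same coefficient, datum and source as $v$. By~\eqref{eq:energy} such a solution is unique. Hence $v_i\to v$ in $C([1,2],L^2_\loc)$, and $v\ge0$. Part~(iii) follows from the weak maximum principle for $v_i$, since we can arrange $v_i(1)\le(1+o(1))\Psi(1)$.

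For (i) we use the weak Harnack inequality of Krylov and Safonov~\cite{KS}, \cite[Chapter~VII]{Li}. By chaining, it takes the following form.
\begin{quote}
Let $\Omega$ be a domain. Consider a smooth nonnegative supersolution of a uniformly parabolic equation in non-divergence form on $(1,2]\times\Omega$. Suppose that it exceeds $\tau$ on a subset of measure at least $\tau'$ of a compact set in $(1,s')\times\Omega$. Then it is at least $c>0$ on any given compact subset of $[s',2]\times\Omega$. The constant $c$ depends only on $\tau$, $\tau'$, the compact sets, $\Omega$ and the ellipticity constants.
\end{quote}
For large $i$, the function $v_i$ satisfies the assumption of (i). Choose $r>0$ so small that discarding the points with $|y|<r$ or $s<1+r$ removes measure at most $\tau/2$. Our equations are uniformly parabolic on annuli. Hence $v_i\ge c$ on $[13/8,2]\times\{r\le|y|\le\rho\}$ if $n\ge2$. If $n=1$, the same holds on one of the two components, say for $y\in[r,\rho]$.

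To cross the origin, let $\nu=1/i$ and observe that $\Delta(\nu^2+|y|^2)^\theta\ge(2-\alpha)(n-\alpha)a_\nu$. So, for a fixed large $C$,
\[ \psi=(s-\tfrac{13}8)\,l(y)-C\bigl((\nu^2+4r^2)^\theta-(\nu^2+|y|^2)^\theta\bigr) \]
is a subsolution. Here we work on $B_r$ with $l=1$ if $n\ge2$, and on $(-2r,r)$ with $l=(y+2r)/(3r)$ if $n=1$. The maximum principle gives $v_i\ge c\psi$ for $s\ge13/8$. If $r$ was chosen small enough, then
\[ \psi\ge\tfrac1{24}-C(2r)^{2\theta}\ge\tfrac1{48}\qquad\text{on }[7/4,2]\times B_r. \]
For $n=1$ we apply the weak Harnack inequality once more, on the negative half-line. Letting $i\to\infty$ proves (i).

For (ii), fix a test function $\chi_0$ with $\mathbf 1_{B_{1/2}}\le\chi_0\le\mathbf 1_{B_1}$. The above construction gives a parabolic solution $\underline v$ with coefficient $\bb$, datum $\chi_0$ and no source. By positivity, $v\ge\underline v$. By~\eqref{eq:energy}, $\|\underline v(s)-\chi_0\|_{L^2(B_1)}\le C(s-1)^{1/2}$. So (i) applies to $\underline v$ with a fixed $\tau$. \qed

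\subsection{Proof of Proposition~\ref{Prop:cone}}

We split $v^j$ into the solution with data $P_j$ and source $g^j$, and the solution with data $W_j$ and no source. Along a subsequence, Lemma~\ref{Lem:limit} applies to both parts. Let $v'$ be the limit of the first part. Then $v'(1)\in\cP_K$ and $\|v(s)-v'(s)\|\le C$. Therefore $\|g\|_{Y_\lambda}\le Q(\|v'\|_{X_\lambda}+C)$. By~\eqref{eq:energy} and Gronwall's lemma,
\begin{gather}
\sup_s\|v'(s)\|+\|wa^{1/2}v'_s\|_{L^2}+\|g\|_{L^2([1,2],Y)}\le C_QK,\label{eq:g1}\\
\|v'(2)\|_{X_{\lambda_0}}\le C_Q\bigl(1+\|v'(s)\|_{X_{\lambda_0}}\bigr),\qquad 1\le s\le2.\label{eq:g2}
\end{gather}
Put $P'=v'(2,\varrho\,\cdot)$ and $A=\operatorname{ess\,inf}_{B_1}P'$. By Lemma~\ref{Lem:pos}(ii), $P'\ge c(\rho)>0$ on each ball $B_\rho$. In particular, $A\ge c_0>0$. These constants are independent of $Q$ and $K$.

We claim that, if $K\ge K(Q)$ is large enough, then
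\begin{equation}\label{eq:half}
\|P'\|\le AK/2.
\end{equation}
We may assume that $\|P'\|>c_0K/2$. Then $\|v'(2)\|_{X_{\lambda_0}}\gtrsim K$. For large $K$, \eqref{eq:g2} shows that $\tilde v=v'/K$ satisfies $\|\tilde v(s)\|_{X_{\lambda_0}}\ge c_Q$ for all $s$. On the other hand, $\|\tilde v(s)\|\le C_Q$ by~\eqref{eq:g1}. Since $\lambda_0<1$, there is $\rho=\rho(Q)\ge\varrho_+$ such that $\|\tilde v(s)\|_{H^1(B_\rho)}\ge c_Q$. Testing the equation with $\tilde v$ times a cut-off, and using~\eqref{eq:g1}, we obtain
\[ c_Q\le\int_1^{3/2}\|\tilde v\|_{H^1(B_\rho)}^2\,ds\le C_Q\Bigl(\int_1^{3/2}\!\!\int_{B_{2\rho}}a\tilde v^2\Bigr)^{1/2}. \]
By~\eqref{eq:g1} and Sobolev's inequality, $a\tilde v^2$ is bounded by $C_Q$ in $L^l([1,3/2]\times B_{2\rho})$ for some $l>1$. So $\tilde v$ satisfies the assumption of Lemma~\ref{Lem:pos}(i) on $B_{2\rho}$, with some $\tau=\tau(Q)$. It follows that $A\ge c_QK$. Since $\|P'\|\le C_QK$, this gives~\eqref{eq:half} for large $K$.

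It remains to absorb the second part. By Lemma~\ref{Lem:limit}, every sequence $S_{k_i}W'_i$ with $k_i\to\infty$ and $\|W'_i\|\le1$ has a subsequence converging in $X$ to a pair $(\Theta,0)$. By a diagonal argument, the set of all such limits is compact. We fix a finite $c_0/4$-net for this set consisting of test functions. It is independent of $Q$, $K$ and $\delta$. For some element $\Theta$ of the net we have
\[ D_{k_j}V^j(2)=P'+\delta\Theta+\mathcal R_j,\qquad \limsup_{j\to\infty}\|\mathcal R_j\|\le c_0\delta/4. \]
We choose $\delta_0$ so small that $\delta_0|\Theta|\le P'/4$ and $\delta_0\|\Theta\|\le c_0/4$ for every element of the net. This is possible by the uniform local lower bounds for $P'$. By~\eqref{eq:half}, $P'+\delta\Theta\in\frac34A\,\cP_K$. Moreover, $\|\mathcal R_j\|\le\frac34A\cdot\frac\delta2$ for large $j$. Hence $D_{k_j}V^j(2)\in\cC(K,\delta/2)$, and $\ell(D_{k_j}V^j(2))\ge3c_0/8$. \qed

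\subsection{Conclusion of the proof}

Proposition~\ref{Prop:cone} with $g^j=0$ gives~\eqref{eq:inv} for large $k$, by contradiction. In the same way it gives $\|S_kV\|\gtrsim\|V\|$ on $\cC(K,\delta)$.

Let $\cC_0=\cC(K(0),\delta_0)$ and $\tau=\delta_0/(4K(0))$. Choose $k_0$ so that both properties hold on $\cC_0$ for $k\ge k_0$. Define $G_k$ by $G_{k_0}=(\chi,0)$, solving~\eqref{eq:lin} in both time directions. By finite speed of propagation, $G_k\in X$ for all $k$. Moreover, $m_{k+1}\approx m_k$, and $G_k\in\cC(K(0),\delta_0/2)$ for $k\ge k_0$.

Let $k\ge j\ge k_0$, $V\in X$ and $V_k=S_{k,j}V$. We put
\[ c_k^-=\max\{c:\ V_k-cG_k\in\cC_0\},\qquad c_k^+=\min\{c:\ cG_k-V_k\in\cC_0\}. \]
Since $\ell\ge0$ on $\cC_0$, we have $c_k^-\le\ell(V_k)/\ell(G_k)\le c_k^+$. By~\eqref{eq:cone2}, these numbers are well defined and $|c_j^\pm|\le\|V\|/(\tau m_j)$. By~\eqref{eq:inv}, the intervals $[c_k^-,c_k^+]$ are nested.

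The two elements
\[ V_{k+1}-c_k^-G_{k+1},\qquad c_k^+G_{k+1}-V_{k+1} \]
lie in $\cC(K(0),\delta_0/2)$, and their sum is $(c_k^+-c_k^-)G_{k+1}$. So one of them has norm at least $\frac12(c_k^+-c_k^-)m_{k+1}$. By~\eqref{eq:cone2}, this element stays in $\cC_0$ after we subtract $\frac\tau2(c_k^+-c_k^-)G_{k+1}$. Therefore,
\[ c_{k+1}^+-c_{k+1}^-\le q\,(c_k^+-c_k^-),\qquad q=1-\tau/2. \]
It follows that the limit
\begin{equation}\label{eq:Mdef}
\cM_j(V)=\lim_{k\to\infty}\frac{\ell(S_{k,j}V)}{\ell(G_k)}
\end{equation}
exists and lies in all the intervals $[c_k^-,c_k^+]$. It is linear in $V$ and satisfies $\cM_{j+1}S_j=\cM_j$, $\cM_j(G_j)=1$ and $\|\cM_j\|\le1/(\tau m_j)$. By~\eqref{eq:cone1},
\[ \|V_k-c_k^-G_k\|\lesssim\ell(V_k-c_k^-G_k)\lesssim(c_k^+-c_k^-)\,m_k, \]
which proves~\eqref{eq:sep}. For the finitely many $j<k_0$ we put $\cM_j=\cM_{k_0}S_{k_0,j}$ and enlarge the constants.

Finally, let $K\ge K(0)$ and $\delta\le\delta_0$. By~\eqref{eq:inv} and~\eqref{eq:Mdef}, $\cM_k\ge0$ on $\cC(K,\delta)$ for large $k$. If $V\in\cC(K,\delta/2)$, then~\eqref{eq:cone2} gives
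\[ V-\frac{\delta\|V\|}{4Km_k}\,G_k\in\cC(K,\delta). \]
Applying $\cM_k$ we obtain~\eqref{eq:Mpos}. \qed

\appendix

\section{A pointwise elliptic inequality}

\begin{Lem}\label{Lem:elliptic}
Let $1<p<p_\GN$. Let $v\in L^p(B_1)$ and $g\in L^1(B_1)$ satisfy $-\Delta v=|v|^p-g$ in $B_1$. Then
\[ \limsup_{r\to0}\,r^{-n}\!\int_{B_r}|v|^p\le C(n,p)\,(1+g^*),\qquad g^*:=\sup_{0<r\le1}r^{-n}\!\int_{B_r}|g|. \]
\end{Lem}

\begin{proof}
Let $g^*<\infty$. We replace $v$ by $\rho^{2/(p-1)}v(\rho\,\cdot)$, where $\rho^{-2p/(p-1)}=1+g^*$. This reduces the proof to the case $g^*\le1$.

Testing the equation with a high power of a cut-off and using Young's inequality, we get $\int_{B_{3/4}}|v|^p\le C$. Put $F=(|v|^p-g)\mathbf 1_{B_{3/4}}$. On $B_{1/2}$, the function $v$ differs from the Newtonian potential of $F$ by a harmonic function bounded by $C$. Since $p<p_\GN$, we can choose $0<\tau<\min\{2,n\}$ with $p(n-\tau)<n$. Then
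\[ |v(y)|\le C+C\int|y-y'|^{\tau-n}|F(y')|\,dy',\qquad y\in B_{1/2}, \]
and the kernel belongs to $L^p_\loc$.

Suppose that $\int_{B_r}|F|\le Cr^{n-\gamma}$ for all $r\le1$, where $0\le\gamma\le n$ and $\gamma\ne\tau$. We use Young's convolution inequality for $|y'|<2r$ and a dyadic decomposition for $|y'|\ge2r$. This gives
\[ \Bigl(r^{-n}\int_{B_r}|v|^p\Bigr)^{1/p}\le C(1+r^{\tau-\gamma}),\qquad r\le1/2. \]
So the assumption also holds with $p(\gamma-\tau)_+$ in place of $\gamma$.

The assumption holds for $\gamma=n$. While $\gamma>\tau$, each step lowers $\gamma$ by at least $n-p(n-\tau)>0$. If we meet the value $\tau$, we increase it slightly before the next step. After a bounded number of steps we reach $\gamma=0$, and the lemma follows.
\end{proof}

\end{document}
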